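\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\title{Averaging through resonances near separatrices:\\ a short proof by the separatrix map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Neishtadt and Okunev justified the averaging method for time-periodic perturbations of a one-frequency Hamiltonian system when solutions cross a separatrix, where resonances accumulate. Their theorem gives accuracy $O(\sqrt\eps|\ln\eps|)$ outside a set of initial data of measure $O(\sqrt\eps|\ln\eps|^5)$. We give a short proof, which also lowers the exponent $5$ to $3$. It uses the return map to a section through the saddle. In the layer where the energy differs from its separatrix value by about $r$, this is a regular slow-fast map with small parameter $\eps/r$. The errors of averaging in successive layers are bounded by a geometric series.
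\end{abstract}

\tableofcontents

\section{Introduction}

The averaging method approximates the slow variables of a nearly integrable system by solutions of a system averaged over the fast phases. With one phase, the error over times of order $1/\eps$ is $O(\eps)$. With two phases, solutions meet resonances and may be captured by them. Arnold~\cite{A} treated the case where capture is excluded. Neishtadt~\cite{N75,N14} proved that generically the error is $O(\sqrt\eps|\ln\eps|)$ outside a set of initial data of measure $O(\sqrt\eps)$.

These results require the solution to keep away from separatrices. For one phase, averaging across a separatrix is justified in~\cite{N17}. If the perturbation is periodic in time, the two difficulties combine. The period of the unperturbed motion tends to infinity at the separatrix, and the number of resonances capable of capture can be unbounded. Brothers and Haberman~\cite{BH} studied an example by formal asymptotics. Neishtadt and Okunev~\cite{NO} proved in general that the accuracy $O(\sqrt\eps|\ln\eps|)$ survives outside a set of measure $O(\sqrt\eps|\ln\eps|^5)$. We know of no other proof of their theorem.

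The purpose of this paper is to prove that theorem more simply. We obtain the same accuracy under the same hypotheses, with an exceptional set of measure $O(\sqrt\eps|\ln\eps|^3)$. No result of~\cite{NO} is used. We quote two classical theorems, on which~\cite{NO} also relies. One is two-frequency averaging far from separatrices (Theorem~\ref{t:far}). The other is exponentially accurate averaging over one phase, in its form for maps (Theorem~\ref{t:embed}). Everything that concerns the separatrix is proved here.

Section~\ref{s:results} states the theorem, and Section~\ref{s:scheme} describes the proof and the origin of its ideas. Section~\ref{s:reduction} reduces the theorem to a local one. The return map is computed in Section~\ref{s:map}. Section~\ref{s:zones} states two lemmas, on non-resonant and on resonant zones, and Section~\ref{s:layers} derives the local theorem from them. The two lemmas are proved in Sections~\ref{s:nonres} and~\ref{s:res}.

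\section{Statement of results}\label{s:results}

\subsection{Setting}

Consider the system
\begin{equation}\label{e:system}
\dot q=\frac{\partial H}{\partial p}+\eps f_q,\qquad
\dot p=-\frac{\partial H}{\partial q}+\eps f_p,\qquad
\dot z=\eps f_z,\qquad \dot\lambda=1 .
\end{equation}
Here $p,q\in\mathbb R$, $z$ is a vector, $H=H(p,q,z)$, and $f=f(p,q,z,\lambda,\eps)$ is $2\pi$-periodic in $\lambda$. For each $z$ the Hamiltonian has a non-degenerate saddle, whose separatrix loops $l_1,l_2$ form a figure eight. Let $h$ be $H$ minus its value at the saddle.

The loops cut a neighborhood $\cB$ of the figure eight into three domains foliated by closed unperturbed trajectories. The domains $\cB_1,\cB_2$ lie inside the loops and have $h<0$; the domain $\cB_3$ lies outside and has $h>0$. Near the compact closure of $\cB$, the functions $H$ and $f|_{\eps=0}$ are real-analytic and $f$ is $C^2$.

The slow variables are $w=(h,z)$, and we write $\dot h=\eps f_h$. Let $T(w)$ be the unperturbed period, $\omega=2\pi/T$, and let $m$ be Lebesgue measure in $(p,q,z,\lambda\bmod2\pi)$.

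\subsection{Averaged system}

In each $\cB_i$ the averaged system, in slow time $\tau$, is
\begin{equation}\label{e:avg}
\frac{dw}{d\tau}=\frac1{2\pi T}\int_0^{2\pi}\!\!\oint(f_h,f_z)|_{\eps=0}\,dt\,d\lambda ,
\end{equation}
where $t$ is the time along the closed unperturbed trajectory. We assume
\[
\Theta_j(z):=-\frac1{2\pi}\int_0^{2\pi}\!\!\oint_{l_j}f_h|_{\eps=0}\,dt\,d\lambda>0,\qquad j=1,2 .
\]
Then solutions of~\eqref{e:avg} in $\cB_3$ with small $h$ reach $h=0$ in finite slow time. They can be continued into $\cB_i$ for either $i=1$ or $i=2$ (see Lemma~\ref{l:Psi}). We call the result a solution \emph{of type $i$}.

\subsection{Non-degeneracy condition}

Fix $z=z_*$. Choose points of $l_1$ and $l_2$ that are limits, as $h\downarrow0$, of two points half a period apart on a closed trajectory. Let $\gamma_1(t),\gamma_2(t)$ be the unperturbed solutions through these points at $t=0$. The Melnikov functions are
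\[
M_j^*(\theta)=\int_{-\infty}^\infty f_h(\gamma_j(t),z_*,\theta+t,0)\,dt .
\]
The mean of $M_j^*$ is $-\Theta_j(z_*)$. Another choice of the two points translates both functions by the same amount.

\medskip\noindent\textbf{Condition $N(z_*)$.} For coprime positive integers $s_1,s_2$ put $\mathcal M_j(\theta)=s_2^{-1}\sum_{k=0}^{s_2-1}M_j^*(\theta+2\pi k/s_2)$. For all such $s_1,s_2$, the functions
\begin{equation}\label{e:N}
\mathcal M_1(\theta),\qquad \mathcal M_2(\theta),\qquad \mathcal M_1(\theta)+\mathcal M_2(\theta+\pi s_1/s_2)
\end{equation}
have only simple zeros.

\medskip
The functions~\eqref{e:N} are $-2\pi F^*_{s,i}(-\theta)$, $i=1,2,3$, in the notation of~\cite{NO}. So $N(z_*)$ is the first half of Condition $B'$ of that paper. Its second half, that the local maxima of the potentials be distinct, will not be needed.

\subsection{Main result}

For $i=1,2$ let $\hat w_i(\tau)$, $0\le\tau\le\Lambda$, be the solution of type $i$ starting at a given point $\hat w^0\in\cB_3$. Assume the following.
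\begin{enumerate}
\item The derivative of $\omega$ along~\eqref{e:avg} does not vanish in $\cB_1\cup\cB_2\cup\cB_3$.\footnote{In~\cite{NO} it is written as negative in all three domains. In $\cB_1$ and $\cB_2$ the sign has to be read as positive, since $\omega$ grows from $0$ there.}
\item The solutions $\hat w_i$ stay in a compact subset of $\cB$. They cross the separatrices at a time $\tau_*\in(0,\Lambda)$, at a point $w_*=(0,z_*)$.
\item Condition $N(z_*)$ holds.
\item For a small enough $\Lambda_1>0$, the solutions $\hat w_i$ satisfy Condition $B$ of~\cite[Section~2]{N14} for $|\tau-\tau_*|\ge\Lambda_1$.
\end{enumerate}
Assumptions 1 and 4 serve only to apply the classical theorem far from the separatrices.

\begin{theorem}\label{t:main}
There are $C,\rho>0$ such that for every small $\eps>0$ there is a set $\mathcal E$ with
\[
m(\mathcal E)\le C\sqrt\eps\,|\ln\eps|^3
\]
and the following property. Let a solution of~\eqref{e:system} start at time $\lambda_{\rm in}$ in $\cB_3$, with $|w(\lambda_{\rm in})-\hat w^0|<\rho$ and with initial data outside $\mathcal E$. Then at time $\lambda_{\rm in}+\Lambda/\eps$ it lies in $\cB_i$ for some $i\in\{1,2\}$. If $\bar w$ is the averaged solution of type $i$ with $\bar w(0)=w(\lambda_{\rm in})$, then
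\begin{equation}\label{e:main}
|w(\lambda_{\rm in}+\tau/\eps)-\bar w(\tau)|<C\sqrt\eps\,|\ln\eps|,\qquad 0\le\tau\le\Lambda .
\end{equation}
\end{theorem}

\section{Scheme of proof}\label{s:scheme}

The proof in~\cite{NO} works in action-angle variables, which are singular at the separatrix. It needs their complex continuation, a double Fourier series, about $\ln^4\eps$ resonant zones with individual widths, a change of variables in each gap between the zones, and a splitting of the perturbation into Hamiltonian and non-Hamiltonian parts. We avoid these constructions by observing the solution only when it passes the saddle.

Put $r=|h|$ and $\mu=\sqrt{\eps/r}$. From one passage to the next, $h$ receives a kick of order $\eps$ that depends on one phase $\theta$, and $\theta$ advances by an angle $\Omega(w)$. This angle changes by $O(\mu^2)$ per step. The main point is that most solutions make steady progress: \emph{$\Omega$ moves by at least $c\mu$ in the expected direction within $O(|\ln\eps|/\mu)$ steps.}

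Away from one fixed arithmetic progression of values of $\Omega$, this follows by summing a geometric series. Near these values, the return map is a composition of shears up to a relative error $O(\sqrt\eps|\ln\eps|)$. Shears preserve area, so the map follows a pendulum flow with the same accuracy, and few orbits are delayed.

Steady progress bounds all the sums $\sum e^{ik\theta_n}$ at once. It follows that the error of averaging in the layer $|h|\asymp r$ is $O(\sqrt{\eps r}\,|\ln r|\,|\ln\eps|)$, which is summable over a geometric sequence of layers. The remaining layer $|h|=O(\eps|\ln\eps|^3)$ is so thin that most solutions spend little time in it.

Several ingredients are borrowed. The separatrix map is due to Zaslavsky and Filonenko~\cite{ZF} and to Chirikov~\cite{Ch}, who also approximated it locally by the standard map; see the survey~\cite{PT}. Sections through the saddle, and the use of $h$ as independent variable, are familiar from one-frequency separatrix crossing~\cite{CET,N17}. Discarding orbits whose pendulum energy is nearly critical is the method of~\cite{N75,N14}. Three ideas come from~\cite{NO}: the volume argument in the thinnest layer, the finiteness of the family of limiting pendulums, and the use of exponentially accurate averaging to neutralize the area-preserving part of the perturbation. The bound for exponential sums is a variant of the Kusmin--Landau and van der Corput estimates~\cite{GK}.

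\section{Reduction to a neighborhood of the separatrices}\label{s:reduction}

The divergence of~\eqref{e:system} is $O(\eps)$, so over times $O(1/\eps)$ the flow changes volume by a bounded factor. Let $t_W$ be the time that a solution spends in a set $W$ during such an interval. By Fubini's theorem, its integral over the initial data satisfies
\begin{equation}\label{e:volume}
\int t_W\,dm=O(m(W)/\eps).
\end{equation}

\begin{theorem}[{\cite{N75}; \cite[Theorem 1 and Corollary 3.1]{N14}}]\label{t:far}
Let $\hat w(\tau)$, $0\le\tau\le\Lambda$, be an averaged solution inside one of the open domains $\cB_i$, along which $d\omega/d\tau\ne0$ and Condition $B$ holds. Then, for some $C,\rho>0$ and all small $\eps$, estimate~\eqref{e:main} holds for all initial data in that domain with $|w-\hat w(0)|<\rho$, except for a set of measure $O(\sqrt\eps)$.
\end{theorem}

\begin{theorem}[On crossing the separatrices]\label{t:local}
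Under assumptions 2 and 3 there are arbitrarily small $\sigma>0$ for which the conclusion of Theorem~\ref{t:main} holds with $\hat w^0$ replaced by $\hat w_1(\tau_*-\sigma)$ and $\Lambda$ by $2\sigma$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix such a $\sigma$. In assumption 4, ``small enough'' means $\Lambda_1\le\sigma$. Apply Theorem~\ref{t:local} on $[\tau_*-\sigma,\tau_*+\sigma]$, and Theorem~\ref{t:far} before and after this interval, for both $i$. If $\rho$ is small, a non-exceptional solution arrives at each junction inside the ball required for the next interval. Pulling the exceptional sets back to the initial time multiplies their measures by a bounded factor.

At each junction the averaged solution is restarted from data displaced by $O(\sqrt\eps|\ln\eps|)$. This displacement remains of the same order afterwards, by smoothness away from the separatrices and by Lemma~\ref{l:Psi} across them.
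\end{proof}

The rest of the paper proves Theorem~\ref{t:local}. We take $\rho\le\sigma$, so $w$ stays within $O(\sigma)$ of $w_*$. The constants in $O(\cdot)$ and $\asymp$, and positive constants $c,C$, do not depend on $\eps$, $\sigma$, the orbit or the resonance. We write $o(1)$ for a quantity that is uniformly as small as we wish once $\sigma$, and then $\eps$, are small enough. Put
\[
L=|\ln\eps|,\qquad h_*=\eps L^3,\qquad r=|h|,\qquad \ell=|\ln r|,\qquad \mu=\sqrt{\eps/r},\qquad \kappa=\eps/\sqrt r .
\]
Then $\kappa=\mu\sqrt\eps=\mu^2\sqrt r$, and $r^a\ell^k=o(1)$ for all $a,k>0$. For $r\ge h_*/2$ we have $\ell\le L$ and $\mu=O(L^{-3/2})$, so $\mu L=o(1)$.

\section{Analysis of the return map}\label{s:map}

\subsection{Unperturbed arcs}

By the analytic Morse lemma with parameters, there are $z$-dependent coordinates near the saddle in which $h=xy$. The unperturbed system becomes $\dot x=ax$, $\dot y=-ay$, where we may assume $a(x,y,z)>0$. Separating the powers of $xy$ in the Taylor series, write $1/a=A(xy,z)+x\chi_x-y\chi_y$ with analytic $A$ and $\chi$. Replacing $x,y$ by $xe^{\chi/A},ye^{-\chi/A}$ gives Moser's normal form~\cite{M}:
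\[
h=xy,\qquad \dot x=x/A(w),\qquad \dot y=-y/A(w),\qquad A_*:=A(w_*)>0 .
\]

Put $u=\max(|x|,|y|)$; note that $f_h=O(u)$. Fix a small square $u\le b$, and let $\Sigma$ be the union of its four half-diagonals $|x|=|y|$. The section $\Sigma$ cuts a closed trajectory in $\cB_3$ into two arcs, one along each loop. A closed trajectory in $\cB_j$, $j=1,2$, is a single arc along $l_j$.

An arc along $l_j$ spends a time $t_j(w)$ outside the square, and $t_j$ is analytic near $w_*$. Parametrize the arc by time as $\gamma_j(t,w)$, where
\[
|t|\le U_j(w):=A\ln(b/\sqrt r)+t_j/2 .
\]
On the parts of the arc inside the square,
\begin{equation}\label{e:arc}
u=b\exp\bigl(-(|t|-t_j/2)/A\bigr),\qquad \min(|x|,|y|)=r/u .
\end{equation}

Let $\Omega$ be the time between the midpoints of consecutive arcs. Thus $\Omega=2U_j=T$ in $\cB_j$ for $j=1,2$, and $\Omega=U_1+U_2=T/2$ in $\cB_3$. In each domain $\Omega+A\ln r$ is analytic near $w_*$, so
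\begin{equation}\label{e:Omega}
h\Omega_h=-A_*+o(1),\qquad \Omega_{hh}=O(r^{-2}),\qquad \Omega_{hz}=O(r^{-1}),\qquad \Omega_z,\Omega_{zz}=O(\ell).
\end{equation}
In $\cB_3$ the two midpoints are half a period apart, so we may use their limits to define $M_j^*$. Put
\[
(M_j,Z_j)(w,\theta)=\int_{-U_j}^{U_j}(f_h,f_z)(\gamma_j(t,w),z,\theta+t,0)\,dt .
\]

\begin{lemma}\label{l:MZ}
These functions are holomorphic in $\theta$ in a fixed strip around the real axis. In this strip $M_j=M_j^*+o(1)$, $Z_j=O(\ell)$, and
\[
\partial_hM_j=O(r^{-1/2}),\qquad \partial_hZ_j=O(r^{-1}),\qquad \partial_zM_j,\ \partial_zZ_j=O(\ell^2).
\]
\end{lemma}

\begin{proof}
The strip is provided by the analyticity of $f|_{\eps=0}$. By~\eqref{e:arc}, $f_h=O(e^{-c|t|})$ along the arc, so $M_j\to M_j^*$ as $w\to w_*$ by dominated convergence. The bound on $Z_j$ follows from $U_j=O(\ell)$.

Inside the square,~\eqref{e:arc} gives $\partial_z\gamma_j=O(\ell)$ and $\partial_h\gamma_j=O(\ell+1/u)$; outside, both are bounded. Their integrals over the arc are $O(\ell^2)$ and $O(r^{-1/2})$. For the boundary terms, use $\partial_zU_j=O(\ell)$, $\partial_hU_j=O(1/r)$, and $f_h=O(\sqrt r)$ at the ends of the arc.
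\end{proof}

\subsection{The return map}

Let $\lambda_n$ be consecutive times at which a solution of~\eqref{e:system} meets $\Sigma$. A subscript $n$ denotes the value at that time, and $j_n$ is the number of the loop followed next. As the phase we use
\[
\theta_n=\lambda_n+U_{j_n}(w_n).
\]
Each half-diagonal then has coordinates $(h,z,\theta\bmod2\pi)$.

\begin{lemma}\label{l:map}
A solution through a point with $r\ge h_*/2$ meets $\Sigma$ within time $O(\ell)$, both forward and backward, and meanwhile $h$ changes by $O(\eps)$. The index $j_n$ alternates in $\cB_3$ and equals $j$ in $\cB_j$, $j=1,2$. If $r=r_n\ge h_*/2$, then
\begin{equation}\label{e:map}
\begin{aligned}
h_{n+1}&=h_n+\eps M_{j_n}(w_n,\theta_n)+O(\eps\kappa\ell),\\
z_{n+1}&=z_n+\eps Z_{j_n}(w_n,\theta_n)+O(\eps\mu^2),\\
\theta_{n+1}&=\theta_n+\Omega(w_{n+1})+O(\kappa).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
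In the square, $\dot x=x/A+O(\eps)$, $\dot y=-y/A+O(\eps)$ and $\dot h=O(\eps u)$. As long as $|h|\ge r/2$, we have $u\ge\sqrt{r/2}\gg\eps$ and
\begin{equation}\label{e:logu}
\frac{d\ln u}{d\lambda}=\frac{\sgn(|x|-|y|)}{A}+O(\eps/u).
\end{equation}
On $\Sigma$ the difference $|x|-|y|$ increases at a rate $\asymp u$. So in a passage through the square, $u$ decreases exponentially until the solution meets $\Sigma$, and then increases exponentially. The passage takes time $O(\ell)$, with $\int u\,d\lambda=O(1)$ and $\int u^{-1}d\lambda=O(r^{-1/2})$. The motion outside the square takes bounded time. Hence in one step $z$ changes by $O(\eps\ell)$ and $h$ by $O(\eps)$. This justifies the assumption $|h|\ge r/2$ and proves the first two assertions.

Write $j=j_n$ and compare the solution with $\gamma_j(\lambda-\theta_n,w_n)$, which starts at the same point. Replacing the right side of~\eqref{e:logu} by $\pm1/A(w_n)$ changes its integral by $O(\eps\ell^2+\eps/\sqrt r)=O(\kappa)$. So on the way out of the square, $u$ has relative error $O(\kappa)$, and the smaller coordinate $|h|/u$ has absolute error $O(\kappa)$. The error remains $O(\kappa)$ outside the square by Gronwall's inequality, and on the way back to $\Sigma$ by~\eqref{e:logu} again. The step ends when $u=\sqrt{r_{n+1}}$, and~\eqref{e:arc} gives
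\[
\lambda_{n+1}-\theta_n=\tfrac12t_j(w_n)+A(w_n)\ln(b/\sqrt{r_{n+1}})+O(\kappa)=U_j(w_{n+1})+O(\kappa).
\]
Adding $U_{j_{n+1}}(w_{n+1})$ gives the third formula.

Now integrate $\dot w=\eps(f_h,f_z)$ over the step. Replacing the solution by the unperturbed one, and $f$ by $f|_{\eps=0}$, costs $O(\eps\kappa\ell)$. The upper limit differs from $\theta_n+U_j(w_n)$ by $O(\mu^2)$. Moving it costs $O(\eps\mu^2)$ for $z$ and $O(\eps\mu^2\sqrt r)=O(\eps\kappa)$ for $h$. Since $\kappa\ell=O(\mu^2)$, the first two formulas follow.
\end{proof}

In particular, by~\eqref{e:Omega},
\begin{equation}\label{e:crude}
\Omega_{n+1}=\Omega_n+O(\mu^2),\qquad \theta_{n+1}=\theta_n+\Omega_n+O(\mu^2).
\end{equation}

\begin{lemma}\label{l:flux}
Let $G\ge0$ be a measurable function on $\Sigma\cap\{r\ge h_*\}$, and sum it over the visits of a solution during the time $2\sigma/\eps$. Then
\[
\int\sum_nG(w_n,\theta_n)\,dm\le\frac C\eps\int_\Sigma G\,dh\,dz\,d\theta .
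\]
\end{lemma}

\begin{proof}
We may assume that $G$ is the indicator of a set $S$. The flux through $\Sigma$ is $\asymp u\,du\,dz\,d\lambda\asymp dh\,dz\,d\theta$, since $|h|=u^2$ there. So the tube $W$ swept out by $S$ in unit time has measure $O(\int G)$. Each visit to $S$ contributes one unit to $t_W$. Apply~\eqref{e:volume}.
\end{proof}

\subsection{A first integral of the averaged system}

Put $\zeta=(z,\tau)$, where $\tau=\eps(\lambda-\lambda_{\rm in})$. The slow time behaves as one more component of $z$, with perturbation identically $1$. When working with $\zeta$, we append the corresponding component $2U_j$ to $Z_j$; Lemmas~\ref{l:MZ} and~\ref{l:map} still hold. Let $\bar M,\bar Z$ be the means of $M_j,Z_j$ over $\theta$ and, in $\cB_3$, also over $j$. Then $\bar M\le-c$, and~\eqref{e:avg} becomes
\begin{equation}\label{e:avg-h}
d\zeta/dh=\bar Z/\bar M .
\end{equation}

\begin{lemma}\label{l:Psi}
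Solutions of type $i$ pass uniquely through $h=0$. Let $\Psi_i(h,\zeta)$ be the value of $\zeta$ at $h=0$ on the solution through $(h,\zeta)$. Then
\begin{equation}\label{e:Psi}
|\Psi_i(h,\zeta)-\Psi_i(h',\zeta')|\le C|\zeta-\zeta'|+C\Bigl|\int_h^{h'}\ln|s|\,ds\Bigr| .
\end{equation}
If $\Psi_i=\psi$ along a solution $\bar w$ of type $i$, then for every point $(w,\tau)$ under consideration
\begin{equation}\label{e:close}
|w-\bar w(\tau)|\le C|\Psi_i(w,\tau)-\psi| .
\end{equation}
\end{lemma}

\begin{proof}
The right side of~\eqref{e:avg-h} is $O(\ell)$ and its $\zeta$-derivative is $O(\ell^3)$. Both bounds are integrable in $h$ across $0$. This gives existence and uniqueness, and by Gronwall's inequality $\Psi_i$ is bi-Lipschitz in $\zeta$ and satisfies~\eqref{e:Psi}.

Let $(h,z',\tau')$ be the point of the solution $\bar w$ that has the same $h$ as $w$. Then $|z-z'|+|\tau-\tau'|\le C|\Psi_i(w,\tau)-\psi|$. Since $d\bar w/d\tau$ is bounded,~\eqref{e:close} follows.
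\end{proof}

It therefore suffices to show that $\Psi_i$ changes by $O(\sqrt\eps L)$ along most solutions of~\eqref{e:system}. Note that $\Psi_1=\Psi_2$ for $h\ge0$.

\section{Resonant and non-resonant zones}\label{s:zones}

\subsection{Lemmas on crossing the zones}

Let $K$ be an even integer, to be fixed in Lemma~\ref{l:nonres}. A \emph{resonance} is a surface $\Omega=\hat\Omega$ in one of the domains $\cB_i$, with $\hat\Omega\in(2\pi/K)\mathbb Z$. By~\eqref{e:Omega} it is a graph $h=\hat h(z)$, and
\begin{equation}\label{e:hhat}
\hat h'=O(r\ell),\qquad \hat h''=O(r\ell^2).
\end{equation}
Define
\[
P=\frac{h-\hat h(z)}{\sqrt{\eps|\hat h(z)|}},\qquad \nu=-\sgn(h)\,\Omega .
\]
The sign is chosen so that $r\nu_h=A_*+o(1)$ in every domain. If $\hat\nu$ is the value of $\nu$ on the resonance, then
\begin{equation}\label{e:nuP}
\nu-\hat\nu=(A_*+o(1))\,\mu P
\end{equation}
whenever either side is $O(\mu)$. While $P$ is bounded, it changes by $O(\mu)$ per step. The \emph{resonant zone} is the set $|P|\le D$, and its \emph{border} is the set $D\le|P|\le D+1$.

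\begin{lemma}[On non-resonant zones]\label{l:nonres}
There is $K$ such that the following holds for every large enough $D$. If $r_0\ge h_*$ and $w_0$ lies in no resonant zone, then $\nu_N\le\nu_0-c\mu_0$ for some $N=O(1/\mu_0)$.
\end{lemma}

\begin{lemma}[On resonant zones]\label{l:res}
For this $K$ and every large enough $D$ there is $C$ with the following property. Call a point of $\Sigma$ in the border of a zone, with $r\ge h_*$, \emph{good} if its orbit reaches $P\le-D-2$ within $CL/\mu$ steps and has $|P|\le C$ until then. Call it \emph{bad} otherwise. For each resonance and each fixed $z$, the bad points have area $O(\sqrt\eps L^2)$ in the coordinates $(P,\theta)$.
\end{lemma}

These lemmas are proved in Sections~\ref{s:nonres} and~\ref{s:res}. We fix $K$ and $D$, and then a small $\sigma$ such that $\hat w_1(\tau_*-\sigma)$ is not on a resonance. This is possible because $\Omega\to\infty$ continuously as $\sigma\to0$. For small $\rho$ and $\eps$, the first point of each solution on $\Sigma$ then lies outside all zones and their borders.

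\subsection{The exceptional set}

\begin{lemma}[On steady progress]\label{l:progress}
Outside a set $\mathcal E$ of initial data with $m(\mathcal E)=O(\sqrt\eps L^3)$, the following holds during the time $2\sigma/\eps$.

\textup{(a)} The solution spends a total time at most $L/\sqrt\eps$ in the set $|h|\le8h_*$.

\textup{(b)} For each $n$ with $r_n\ge2h_*$ there is $n'>n$ such that
\[
n'-n=O(L/\mu_n),\qquad \nu_{n'}\le\nu_n-c\mu_n,\qquad \nu_k=\nu_n+O(\mu_n)\quad(n\le k\le n').
\]
\end{lemma}

\begin{proof}
Since $T=O(\ell)$, the set $|h|\le8h_*$ has measure $O(h_*L)=O(\eps L^4)$. By~\eqref{e:volume} and Markov's inequality, (a) fails on a set of measure $O(\sqrt\eps L^3)$.

Let $G=\mu$ at bad points and $G=0$ elsewhere. Only $O(L)$ resonances matter, because $\Omega=O(L)$ for $r\ge h_*$. Near each of them, $\mu\,dh\asymp\eps\,dP$ for fixed $z$. Lemmas~\ref{l:flux} and~\ref{l:res} give $\int\sum G\,dm=O(\sqrt\eps L^3)$.

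Since $P$ changes by $O(\mu)$ per step, the sum of $\mu$ over the points of any crossing of a border is at least some $c_1>0$. Exclude also the initial data with $\sum G\ge c_1$, a set of measure $O(\sqrt\eps L^3)$. For the remaining data, every crossing of a border within $r\ge h_*$ contains a good point.

We now prove (b). If $w_n$ lies in no zone, use Lemma~\ref{l:nonres} and~\eqref{e:crude}. Otherwise $|P_n|\le D$ for some resonance. Follow the orbit backward while $|P|\le D+1$. We cannot reach its first point on $\Sigma$, by the choice of $\sigma$. Nor can we reach $r<h_*$. Indeed, during the subsequent first rise of $r$ from $h_*$ to $2h_*$, the variable $z$ would change by $O(\sqrt\eps L)$ by (a). So $\Omega$ would change by $A_*\ln2+o(1)$ in absolute value, contradicting~\eqref{e:nuP}.

Thus the orbit came from $|P|>D+1$, crossed the border within $r\ge h_*$, and kept $|P|\le D+1$ until step $n$. This crossing contains a good point. Within $O(L/\mu)$ steps of it, the orbit reaches $P\le-D-2$, necessarily at a step $n'>n$. During these steps $h$ changes by $O(\eps L/\mu)=O(r\mu L)=o(r)$, so $\mu=\mu_n(1+o(1))$. Now~\eqref{e:nuP} gives (b).
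\end{proof}

\section{Proof of the theorem on crossing the separatrices}\label{s:layers}

Fix initial data outside $\mathcal E$. All statements in this section are understood up to the end of the time interval.

\subsection{Averaging in one layer}

Take a point of the orbit on $\Sigma$, numbered $0$, with $r_0\ge4h_*$. Let $r,\ell,\mu$ denote the values at this point. The \emph{block} that starts there consists of the next $N=\lfloor c_2\mu^{-2}\rfloor$ steps. The constant $c_2$ is so small that $|h-h_0|\le r/2$ throughout the block.

\begin{lemma}\label{l:block}
For $n\le N$ we have $\Psi_i(h_n,\zeta_n)-\Psi_i(h_0,\zeta_0)=O(\sqrt{\eps r}\,\ell L)$, where the block lies in $\cB_3$ or in $\cB_i$. Moreover, $h_N\le h_0-cr$.
\end{lemma}

\begin{proof}
\emph{Counting.} Iterate Lemma~\ref{l:progress}(b) to obtain $0=n_0<n_1<\cdots$. The values $\nu_{n_s}$ decrease by at least $c\mu$ each time. Each stretch $[n_s,n_{s+1}]$ has $O(L/\mu)$ steps, on which $\nu=\nu_{n_s}+O(\mu)$. Hence
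\begin{equation}\label{e:count}
\#\{n\le N:\nu_n\in J\}=O(L/\mu)\quad\text{for every interval $J$ of length $\mu$.}
\end{equation}

\emph{Exponential sums.} Let $\sum'$ denote a sum over the $n\le N'$ of one parity, where $N'\le N$. We claim that
\begin{equation}\label{e:sum}
\sum\nolimits' e^{\mathrm ik\theta_n}=O(k^2L/\mu),\qquad k\ne0 .
\end{equation}
For $|k|>1/\mu$ this is trivial. Otherwise put
\[
e_n=e^{\mathrm ik\theta_n},\qquad d_n=e^{2\mathrm ik\Omega_n}-1,\qquad
a_n=\frac{\overline{d_n}}{|d_n|^2+\mu^2},\qquad \beta_n=\frac{\mu^2}{|d_n|^2+\mu^2}.
\]
Then $a_nd_n=1-\beta_n$ and $|a_n|\le\min(1/\mu,\,2\beta_n/\mu^2)$. By~\eqref{e:crude},
\[
e_{n+2}-e_n=(d_n+O(|k|\mu^2))\,e_n,\qquad d_{n+2}-d_n=O(|k|\mu^2)=O(\mu).
\]
The second relation gives $a_{n+2}-a_n=O(|k|\beta_n)$. Therefore
\[
e_n=a_{n+2}e_{n+2}-a_ne_n+O(|k|\beta_n).
\]
The differences telescope to $O(1/\mu)$. Next, $|d_n|\ge\dist(\nu_n,\frac\pi k\mathbb Z)$, and $\nu_n$ ranges over an interval of length $O(N\mu^2)=O(1)$. So only $O(|k|)$ points of this lattice occur as nearest points. By~\eqref{e:count}, each contributes $O(L/\mu)\sum_{s\ge0}(1+s^2)^{-1}$ to $\sum\beta_n$. This proves~\eqref{e:sum}.

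\emph{Averaging.} Put $v=(h/r,\ \zeta/(r\ell))$ and $g_j=(M_j,\ Z_j/\ell)$. By Lemma~\ref{l:map},
\[
v_{n+1}=v_n+\mu^2g_{j_n}(v_n,\theta_n)+O(\mu^4).
\]
By Lemma~\ref{l:MZ}, $g_j$ and $\partial_vg_j$ are bounded for $|h-h_0|\le r/2$ and $\theta$ in a strip. Their $k$th Fourier coefficients are thus $O(e^{-c|k|})$. The sequence $v_n$ has total variation $O(1)$, and $j_n$ depends only on the parity of $n$. Summation by parts with~\eqref{e:sum}, for each $k\ne0$, therefore gives
\[
v_n=v_0+\mu^2\sum_{s<n}\bar g(v_s)+O(\mu L),\qquad \bar g=(\bar M,\ \bar Z/\ell).
\]
Let $\bar v(t)$ solve $d\bar v/dt=\bar g(\bar v)$ with $\bar v(0)=v_0$. For small $c_2$ it also stays in $|h-h_0|\le r/2$ when $t\le c_2$. Gronwall's inequality gives $v_n=\bar v(n\mu^2)+O(\mu L)$.

The function $\Psi_i$ is constant along $\bar v$, and by~\eqref{e:Psi} its Lipschitz constant in $v$ is $O(r\ell)$. Since $r\mu=\sqrt{\eps r}$, the first assertion follows. The second follows from $\bar M\le-c$ and $\mu L=o(1)$.
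\end{proof}

\subsection{End of the proof}

We follow the solution through three stages. Within one step, $\Psi_i$ changes only by $O(\eps L)$.

\emph{Approaching the separatrices.} Start at the first point on $\Sigma$, and take consecutive blocks until one ends with $h<4h_*$. Their initial values of $r$ decrease geometrically, so $\sum\sqrt r\,\ell=O(1)$. By Lemma~\ref{l:block}, $\Psi_1=\Psi_2$ changes by $O(\sqrt\eps L)$.

\emph{Passing the separatrices.} This stage lasts until the first point on $\Sigma$ with $h\le-4h_*$. Throughout it, $|h|\le8h_*$. The lower bound on $h$ is clear from Lemma~\ref{l:map}. For the upper bound, any rise of $h$ above $5h_*$ must pass through a point of $\Sigma$ with $4h_*\le h\le5h_*$. Consecutive blocks from that point start at decreasing levels, so they keep $h\le\frac{15}2h_*$ until $h<4h_*$ again.

By Lemma~\ref{l:progress}(a), this stage lasts at most $L/\sqrt\eps$, so $\zeta$ changes by $O(\sqrt\eps L)$. The same holds for $\Psi_1$ and $\Psi_2$, because here $\Psi_i=\zeta+O(h_*L)$ by~\eqref{e:Psi}.

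\emph{Leaving the separatrices.} The solution is now in $\cB_i$ for some $i\in\{1,2\}$. Take consecutive blocks again. They stay in $\cB_i$, and their initial values of $r$ grow geometrically. So $\Psi_i$ changes by $O(\sqrt\eps L)$.

Thus $\Psi_i$ stays within $O(\sqrt\eps L)$ of its initial value; if the third stage never begins, this holds for either $i$. Estimate~\eqref{e:main} follows from~\eqref{e:close}. Finally, for small $\rho$ the averaged solution has $h$ negative and bounded away from $0$ at $\tau=2\sigma$. So the third stage does begin, and the solution ends in $\cB_i$. This proves Theorem~\ref{t:local}. \qed

\section{Crossing non-resonant zones: proof}\label{s:nonres}

\begin{proof}[Proof of Lemma~\ref{l:nonres}]
Write $\mu=\mu_0$ and $\Theta=\min_j\Theta_j(z_*)$. Let $N=2\lceil a/\mu\rceil$, where $a$ is a small constant. For $n\le N$, formulas~\eqref{e:Omega}, \eqref{e:map} and~\eqref{e:crude} give
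\[
\nu_{n+1}-\nu_n=A_*\mu^2\bigl(M^*_{j_n}(\theta_n)+o(1)\bigr),\qquad \theta_n=\theta_0+n\Omega_0+O(a^2).
\]
Choose $a$ so that dropping the term $O(a^2)$ changes $M_j^*$ by at most $\Theta/8$. Choose $k_0$ so that dropping the harmonics with $|k|>k_0$ also changes it by at most $\Theta/8$. Set $K=2\cdot k_0!$.

For $0<|k|\le k_0$, the lattice $\frac\pi k\mathbb Z$ is contained in $\frac{2\pi}K\mathbb Z$. Since $w_0$ lies in no zone,~\eqref{e:nuP} gives $|e^{2\mathrm ik\Omega_0}-1|\ge A_*D\mu/2$. Sum the geometric progressions over even and odd $n<N$ separately. These harmonics then contribute $O(1/(D\mu))$ to $\sum M^*_{j_n}(\theta_0+n\Omega_0)$, with a constant independent of $D$. For large $D$ this is at most $N\Theta/8$.

The means contribute at most $-N\Theta$. Hence $\nu_N-\nu_0\le-A_*\mu^2N\Theta/2\le-aA_*\Theta\mu$.
\end{proof}

\section{Crossing resonant zones: proof}\label{s:res}

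\subsection{Interpolation by a flow}

For a function $E(P,Q)$, let $X_E$ be the vector field $\dot P=-E_Q$, $\dot Q=E_P$, and let $\phi_E^t$ be its flow. The following theorem is due to Neishtadt~\cite{N84}. It is proved directly for maps in~\cite{BG}, and with explicit constants in~\cite[Theorem~5.1]{GV}. The $C^2$ bound follows from the bound in a complex domain by Cauchy's inequalities.

\begin{theorem}\label{t:embed}
Given a closed rectangle $R\subset\mathbb R^2$ and $a,C_0>0$, there are $c,C>0$ with the following property. Let $0<\mu\le c$, and let $\Phi$ be a real-analytic symplectic map that is holomorphic and satisfies $|\Phi-\mathrm{id}|\le C_0\mu$ in the complex $a$-neighborhood of $R$. Then there is a real-analytic function $E$ near $R$ such that
\[
\|\Phi-\mathrm{id}-\mu X_E\|_{C^2(R)}\le C\mu^2,\qquad \sup_R|\Phi-\phi_E^\mu|\le C\mu e^{-c/\mu}.
\]
\end{theorem}

\subsection{Lemma on the pendulum}

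Let $\alpha\ne0$, and let $F$ be an analytic $2\pi$-periodic function with negative mean and only simple zeros. Put
\[
E_*=\frac{\alpha P^2}2-\int_0^QF,\qquad S=\{D\le|P|\le D+1,\ |Q|\le\pi\}.
\]

\begin{lemma}\label{l:pendulum}
For every large enough $D$ there are a rectangle $R\supset S$ and $c,C>0$ with the following property. Let $\|E-E_*\|_{C^3(R)}\le c$ and $0<\mu,\eta\le c$. Then for all $\xi_0\in S$ outside a set of area $C\eta|\ln\eta|$, any sequence with
\[
|\xi_{k+1}-\phi_E^\mu(\xi_k)|\le\mu\eta
\]
reaches $P\le-D-2$ within $C|\ln\eta|/\mu$ steps without leaving $R$. The inequality is required only for that many steps, and only while $\xi_k\in R$.
\end{lemma}

\begin{proof}
Changing the signs of $Q$ and $E$ if necessary, assume $\alpha>0$. The potential $-\int_0^QF$ tends to $\pm\infty$ as $Q\to\pm\infty$.

\emph{Level curves.} Let $I=[\min_SE_*-1,\ \max_SE_*+1]$ and $R=\{|Q|\le C_1,\ |P|\le C_2\}$. Choose $D$, then $C_1$, then $C_2$ so large that
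\begin{itemize}
\item $E_*<\min I-1$ on $\{|P|\le1,\ Q\le\pi\}$ and on $\{|P|\le D+2,\ Q\le1-C_1\}$;
\item $E_*>\max I+1$ on the three sides of $R$ other than the left side $Q=-C_1$.
\end{itemize}
For small $c$ and $|P|\ge1$, the derivative $E_P$ has the sign of $P$ and $|E_P|\ge\alpha/2$. So a regular level $E=e\in I$ meets $\partial R$ exactly twice, transversally, on the left side. It consists of one arc $\Gamma_e$ and possibly some closed curves. A closed curve cannot meet $S$: its leftmost point would have $Q\le\pi$ and $E_P=0$, hence $|P|<1$ and $E\notin I$.

Let $\delta=C_3\eta|\ln\eta|$, with $C_3$ to be chosen, and take $c$ so small that $\eta\le\delta\le1/2$. The critical points of $E$ are uniformly non-degenerate, and their number is bounded. Discard the points of $S$ where $E$ is within $2\delta$ of a critical value. Their area is $O(\delta)$, because $|E_P|\ge\alpha/2$ on $S$.

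For any other $\xi_0$, let $\Gamma$ be the union of the arcs $\Gamma_e$ with $|e-E(\xi_0)|<\delta$. None of these values is critical, so $\Gamma$ is the connected component of $\xi_0$ in $R\cap\{|E-E(\xi_0)|<\delta\}$.

\emph{Exit time.} Let $\mathcal T(\xi)$ be the time that the flow needs to carry $\xi\in\Gamma$ to the end of its arc. By the Morse lemma at the critical points,
\[
|\nabla E|^{-2}=O(1/\delta),\qquad \mathcal T=O(|\ln\delta|)\qquad\text{on }\Gamma .
\]
Put $X=X_E$ and $Y=\nabla E/|\nabla E|^2$. From $XE=0$ and $YE=1$ we get $[X,Y]=\beta X$ for some function $\beta$. Since $[X,Y]=O(1/|\nabla E|)$, we have $\beta=O(1/\delta)$. From $X\mathcal T=-1$ we get $X(Y\mathcal T)=-\beta$, and $Y\mathcal T=O(1)$ at the exit. Integration along the arc gives $Y\mathcal T=O(|\ln\delta|/\delta)$. As $X$ and $Y$ are orthogonal,
\[
|\nabla\mathcal T|\le|\nabla E|^{-1}+|\nabla E|\,|Y\mathcal T|=O(|\ln\delta|/\delta).
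\]

\emph{The sequence.} Follow $\xi_k$ until it first has $Q\le1-C_1$. While it stays in $\Gamma$, each step changes $E$ by $O(\mu\eta)$ and changes $\mathcal T$ by $-\mu+O(\mu\eta|\ln\delta|/\delta)$. For large $C_3$, the function $\mathcal T$ thus decreases by at least $\mu/2$ per step. So there are only $O(|\ln\delta|/\mu)$ steps. The total change of $E$ is $O(\eta|\ln\delta|)$, which is less than $\delta/2$ for large $C_3$. Hence the sequence does stay in $\Gamma$, and it reaches $Q\le1-C_1$.

At that moment $|P|>D+2$. Since $Q$ has just decreased, $P$ is negative.
\end{proof}

\subsection{Applying the lemma on the pendulum}

\begin{proof}[Proof of Lemma~\ref{l:res}]
Fix the resonance, the initial value $z_0$, and the initial half-diagonal, which determines the sequence $j_n$. Let $r,\ell,\mu,\kappa$ denote the values at $w^\circ=(\hat h(z_0),z_0)$, and put $\eta=\sqrt\eps L$. Consider $n=O(L/\mu)$ steps during which $P$ is bounded. By Lemma~\ref{l:map} and~\eqref{e:hhat},
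\begin{equation}\label{e:drift}
h_n-\hat h(z_0)=O(\eta\sqrt r)=o(r),\qquad z_n-z_0=O(\eta\sqrt r\,\ell),\qquad \hat h(z_n)=\hat h(z_0)(1+O(\eta)).
\end{equation}

\emph{The kick.} By~\eqref{e:map} and~\eqref{e:hhat}, one step changes $h-\hat h(z)$ by $\eps(M_{j_n}-\hat h'Z_{j_n})(w_n,\theta_n)+O(\eps\eta)$. The function $M_j-\hat h'Z_j$ has derivatives $O(r^{-1/2})$ in $h$ and $O(\ell^2)$ in $z$. By~\eqref{e:drift}, we may replace it, with error $O(\eta)$, by
\[
F_j(\theta):=(M_j-\hat h'Z_j)(w^\circ,\theta)=M_j^*(\theta)+o(1).
\]
The denominator of $P$ equals $\sqrt{\eps r}\,(1+O(\eta))$, and its relative change in one step is $O(\eps\ell^2)=O(\mu\eta)$.

\emph{The rotation.} As a function of $P$ and $z$,
\[
\Omega-\hat\Omega=\int_0^P\sqrt{\eps|\hat h(z)|}\;\Omega_h\Bigl(\hat h(z)+s\sqrt{\eps|\hat h(z)|},\,z\Bigr)\,ds .
\]
By~\eqref{e:Omega} and~\eqref{e:hhat}, the $z$-derivative of the integrand is $O(\mu\ell)$. So we may replace $z$ by $z_0$, with error $O(\mu\eta)$. Denote the result by $\mu W(P)$. Since $\Omega+A\ln|h|$ is analytic, $W$ is holomorphic on any fixed disk, and there $W(P)=-\sgn(h)A_*P+o(1)$.

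\emph{The shears.} Put $Q_n=\theta_n-n\hat\Omega$, with $Q_0\in[-\pi,\pi]$. Since $\kappa\le\mu\eta$, we have shown that
\begin{equation}\label{e:shears}
\begin{aligned}
P_{n+1}&=P_n+\mu F_{j_n}(Q_n+n\hat\Omega)+O(\mu\eta),\\
Q_{n+1}&=Q_n+\mu W(P_{n+1})+O(\mu\eta).
\end{aligned}
\end{equation}
Without the error terms, each step is a composition of two shears. The steps repeat with period $K$, because $K$ is even and $K\hat\Omega\in2\pi\mathbb Z$. The composition $\Phi$ of $K$ steps is symplectic. In a fixed complex neighborhood of any fixed rectangle,
\[
\Phi(P,Q)=(P,Q)+\mu\,(F(Q),\alpha P)+o(\mu),
\]
where
\[
F(Q)=\sum_{n=0}^{K-1}M^*_{j_n}(Q+n\hat\Omega),\qquad \alpha=-\sgn(h)KA_* .
\]

Only finitely many pairs $(\alpha,F)$ occur, since $\hat\Omega$ matters only modulo $2\pi$. Each $F$ has negative mean. Write the period at the resonance as $T=2\pi s_1/s_2$ in lowest terms. In $\cB_j$, $j=1,2$, we have $\hat\Omega=T$, $s_2\mid K$ and $F=K\mathcal M_j$. In $\cB_3$ we have $\hat\Omega=T/2$, $s_2\mid K/2$, and $F$ is a translate of $K/2$ times the third function in~\eqref{e:N}. By Condition $N(z_*)$, all zeros of $F$ are simple.

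\emph{Conclusion.} Take $D$ large enough for Lemma~\ref{l:pendulum} for each of these pairs, and apply Theorem~\ref{t:embed} to $\Phi$ on the corresponding rectangle $R$. After adding a constant, the resulting $E$ satisfies $\|E-E_*\|_{C^3(R)}=o(1)$. It does not depend on $(P_0,Q_0)$. Since $\mu=O(L^{-3/2})$, we have $e^{-c/\mu}\le\eta$. By~\eqref{e:shears}, the points $\xi_k=(P_{kK},Q_{kK})$ therefore satisfy
\[
|\xi_{k+1}-\phi_E^\mu(\xi_k)|\le C'\mu\eta
\]
while they stay in $R$ and $k\le CL/\mu$, where $C$ is the constant of Lemma~\ref{l:pendulum}. Apply that lemma with $C'\eta$ in place of $\eta$, noting that $|\ln(C'\eta)|\le L$. It shows that all points of the border with $z=z_0$ are good, apart from a set of area $O(\eta L)=O(\sqrt\eps L^2)$.
\end{proof}

\end{document}
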